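\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant

\title{On the domination-packing ratio of $2$-degenerate graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The domination number $\gamma(G)$ is the least number of closed neighborhoods needed to cover a graph $G$, and the packing number $\rho(G)$ is the largest number of pairwise disjoint closed neighborhoods. Bonamy, Csik\'os, Gujgiczer and Yuditsky proved that $\gamma(G)\le 7\rho(G)$ whenever $G$ is $2$-degenerate. We give a short, self-contained proof of their theorem, which also lowers the constant to $6$. The proof is an induction along a degeneracy ordering. It has two cases and never modifies the graph.
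\end{abstract}

\section{Introduction}

A packing certifies that every cover is large, and it is natural to ask how good such a certificate can be. This note concerns packings and covers by balls of radius $1$ in graphs.

\paragraph{Neighborhoods and degeneracy.}
Throughout, $G=(V,E)$ is a finite simple graph. We write $N(v)$ for the set of neighbors of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[X]=\bigcup_{v\in X}N[v]$. The graph is \emph{$k$-degenerate} if none of its non-empty subgraphs has minimum degree greater than $k$.

\paragraph{Domination and packing.}
A set $D\subseteq V$ \emph{dominates} a set $U\subseteq V$ if $U\subseteq N[D]$, and $\gamma(G)$ is the least size of a set that dominates $V$. A set $P\subseteq V$ is a \emph{packing} if no two of its vertices are within distance $2$ in $G$, and $\rho(G)$ is the largest size of a packing. No vertex dominates two vertices of a packing, so $\rho(G)\le\gamma(G)$. We are interested in upper bounds on the ratio $\gamma/\rho$.

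\subsection{Previous work}

\subsubsection{Sparse graph classes}
The ratio equals $1$ for trees~\cite{MM75}. For planar graphs, the bound $10$ of~\cite{BCGY25} was reduced to $7$ by D\'ucz and Gujgiczer~\cite{DG26} and to $5$ by Cames van Batenburg~\cite{C26}. Dvo\v{r}\'ak~\cite{D13,D19} bounded the ratio in terms of weak coloring numbers. His results do not cover $2$-degenerate graphs, whose weak $2$-coloring number is unbounded.

\subsubsection{Graphs of degeneracy two}
This class is the subject of the main theorem of Bonamy, Csik\'os, Gujgiczer and Yuditsky.

\begin{theorem}[{\cite{BCGY25}}]\label{thm:seven}
If $G$ is $2$-degenerate, then $\gamma(G)\le 7\cdot\rho(G)$.
\end{theorem}

Their proof takes a minimal counterexample to a stronger inequality and derives five properties of it, each by its own reduction. It then peels off three layers of low-degree vertices and applies two more reductions to a vertex of the third layer, the last of which adds an auxiliary vertex.

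A second proof that the ratio is bounded is due to Bonamy, Dvo\v{r}\'ak, Michel and Mik\v{s}an\'ik~\cite{BDMM26}. They characterize the monotone classes of bounded average degree that have bounded ratio, and these include the graphs of maximum average degree at most $d$ for each $d<6$. Their argument uses a rounding theorem for linear programs from~\cite{D19}, a random choice and Tur\'an's theorem. It gives a much larger constant, so it does not recover Theorem~\ref{thm:seven}.

\subsubsection{Negative results}
The ratio is unbounded for $3$-degenerate graphs~\cite{D13} (see also~\cite{BCGY25}). For example, subdividing each edge of $K_n$ once and joining a new vertex to all the subdivision vertices gives a graph with $\rho\le 2$ and $\gamma\ge n/2$.

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:seven}, with a better constant.

\begin{theorem}\label{thm:six}
If $G$ is $2$-degenerate, then $\gamma(G)\le 6\cdot\rho(G)$.
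\end{theorem}

The proof uses no outside result. It needs no preliminary reductions and no search for a reducible configuration: the induction step always applies to the first vertex that remains to be dominated. The stronger inequality behind the original proof follows as well, again with smaller coefficients (Corollary~\ref{cor:X}).

Several ingredients come from earlier work. From~\cite[Section~6.1]{BCGY25} we take the idea of an induction with an additive error term, which is paid for when the packing grows and spent when only the dominating set grows. Our second case is a counterpart of the last reduction there. Inducting on the set of vertices still to be dominated follows~\cite{C26}, which builds on~\cite{BCGY25,DG26}, and greedy domination along a vertex ordering is the method of~\cite{D13}. The new ingredient is the choice of error term. It is defined from a fixed degeneracy ordering, and this is what makes the structural analysis unnecessary.

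\subsection*{Organization}
Section~\ref{sec:hyp} defines the error term, and Section~\ref{sec:proof} proves Theorem~\ref{thm:six}. Section~\ref{sec:ccl} discusses the best possible constant.

\section{An induction hypothesis with links}\label{sec:hyp}

Let $G=(V,E)$ be $2$-degenerate. Repeatedly removing a vertex of degree at most $2$ orders $V$ so that each vertex has at most two later neighbors. We fix this ordering from now on. Let $N^+(v)$ be the set of later neighbors of $v$, and let $N^+(X)=\bigcup_{v\in X}N^+(v)$.

We would like to dominate an arbitrary set $U\subseteq V$ at a cost proportional to the size of a packing inside $U$. This is not always possible, because vertices outside $U$ can bring the vertices of $U$ close together, as happens when $U$ is the set of original vertices of a subdivided clique. The error term counts such outside vertices.

\begin{definition}[Link of $U$]
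A \emph{link} of a set $U\subseteq V$ is a vertex $y\in V\setminus U$ that has two later neighbors in $U$. The set of links of $U$ is denoted by $L(U)$.
\end{definition}

A link has no room for a third later neighbor. Consequently, removing a closed neighborhood from $U$ creates at most two links, however large that neighborhood is.

\begin{lemma}\label{lem:link}
Let $U,X\subseteq V$ with $U\cap N[X]=\emptyset$. Then $L(U)\cap N[X]\subseteq N^+(X)$.
\end{lemma}

\begin{proof}
Let $y\in L(U)\cap N[X]$. Both later neighbors of $y$ lie in $U$, hence outside $N[X]$. Thus neither $y$ nor a later neighbor of $y$ is in $X$, and so $y$ has an earlier neighbor in $X$.
\end{proof}

\paragraph{Proof technique.}
Think of each link as holding half the price of a dominating vertex, and look at the first vertex $u$ of $U$. If at least three links are attached to $u$, they pay for putting $u$ in the dominating set. Otherwise $u$ is cheap enough to put in the packing.

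\section{$2$-degenerate graphs}\label{sec:proof}

Since $L(V)=\emptyset$, Theorem~\ref{thm:six} is the case $U=V$ of the next statement. Distances and neighborhoods are always taken in the whole graph $G$.

\begin{theorem}\label{thm:links}
For every $U\subseteq V$, there are a set $D\subseteq V$ dominating $U$ and a packing $P\subseteq U$ such that
\[
|D|\le 6|P|+\tfrac12|L(U)|.
\]
\end{theorem}

\begin{proof}
We use induction on $|U|$, taking $D=P=\emptyset$ when $U=\emptyset$. Let $u$ be the first vertex of $U$, and let
\[
B=\{y\in L(U): u\in N^+(y)\}.
\]
In each of two cases we choose a set $U'\subseteq U\setminus\{u\}$, and let $(D',P')$ be the pair that induction gives for $U'$. A link of $U'$ that lies outside $U$ belongs to $L(U)\setminus B$, so
\begin{equation}\label{eq:count}
|L(U')|\le |L(U)|-|B|+|L(U')\cap U|.
\end{equation}

\medskip\noindent
\textbf{Case 1: $|B|\ge 3$.}
Take $U'=U\setminus\{u\}$. Then $L(U')\cap U\subseteq\{u\}$, and \eqref{eq:count} gives $|L(U')|\le |L(U)|-2$. Hence $D=D'\cup\{u\}$ and $P=P'$ are as required.

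\medskip\noindent
\textbf{Case 2: $|B|\le 2$.}
Let $W=N^+(u)$ if this set is non-empty, and $W=\{u\}$ otherwise. Let $Z=N^+(B)\setminus\{u\}$. Then $u\in N[W]$, $|W|\le 2$ and $|Z|\le|B|\le 2$. Take
\[
U'=U\setminus(N[W]\cup Z),\qquad D=D'\cup W\cup Z,\qquad P=P'\cup\{u\}.
\]
By construction, $D$ dominates $U$.

Suppose that some $v\in U'$ is within distance $2$ of $u$, and pick $y\in N(u)\cap N[v]$. If $y$ is later than $u$, then $y\in W$ and $v\in N[W]$. If $y$ is earlier than $u$, then it is earlier than every vertex of $U$, so $y\notin U$ and $N^+(y)=\{u,v\}$; thus $y\in B$ and $v\in Z$. Either conclusion contradicts $v\in U'$. Therefore $P$ is a packing.

Every vertex of $L(U')\cap U$ lies in $U\setminus U'\subseteq N[W]\cup Z$. By Lemma~\ref{lem:link} applied to $U'$ and $W$, it lies in $N^+(W)\cup Z$, a set of size at most $4+|B|$. Now \eqref{eq:count} gives $|L(U')|\le|L(U)|+4$, and
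\[
|D|\le|D'|+4\le 6|P'|+\tfrac12\bigl(|L(U)|+4\bigr)+4=6|P|+\tfrac12|L(U)|.\qedhere
\]
\end{proof}

The proof in~\cite{BCGY25} goes through a version of Theorem~\ref{thm:seven} in which a set $X\subseteq V$ may be used for free. In their notation, $\gamma_{X,\emptyset}(G)$ is the least size of a set dominating $V\setminus N[X]$, and $\rho_{X,\emptyset}(G)$ is the largest size of a packing contained in $V\setminus N[X]$. The sets $X^1$ and $X^{2+}$ consist of the vertices of $X$ of degree $1$ and of degree at least $2$, respectively. Their inequality is $\gamma_{X,\emptyset}(G)\le 7\rho_{X,\emptyset}(G)+2|X^{2+}|+|X^1|$, and Theorem~\ref{thm:links} improves each coefficient.

\begin{corollary}\label{cor:X}
If $G$ is $2$-degenerate and $X\subseteq V$, then
\[
\gamma_{X,\emptyset}(G)\le 6\rho_{X,\emptyset}(G)+|X^{2+}|+\tfrac12|X^1|.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:links} to $U=V\setminus N[X]$. All links of $U$ lie in $N[X]$, so Lemma~\ref{lem:link} gives $|L(U)|\le|N^+(X)|\le 2|X^{2+}|+|X^1|$.
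\end{proof}

\begin{remark}
The induction unrolls into one greedy pass through the ordering. The step at $u$ scans the neighborhood of $u$ and, in Case~2, the neighborhoods of the vertices of $W$. The sets $W$ of different steps are disjoint, because $P$ is a packing. Hence a dominating set $D$ and a packing $P$ with $|D|\le 6|P|$ are found in linear time.
\end{remark}

\section{Conclusion}\label{sec:ccl}

Counting links along a degeneracy ordering gives a two-case proof that $\gamma\le 6\rho$ for $2$-degenerate graphs. We do not know whether the constant is optimal.

\begin{question}
What is the least $c$ such that $\gamma(G)\le c\cdot\rho(G)$ for all $2$-degenerate graphs $G$?
\end{question}

The cycle $C_4$ shows that $c\ge 2$. Huh and Kim~\cite{HK26} constructed connected subcubic graphs that are not cubic and whose ratio tends to $13/6$. Such graphs are $2$-degenerate, since a subgraph of minimum degree $3$ would contain a whole cubic component. Thus $13/6\le c\le 6$.

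\end{document}
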